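\documentclass[a4paper,twoside,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{On Keller's conjecture in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{pr}{\sc Proposition}[section]
\newtheorem{lemat}[pr]{\sc Lemma}
\newtheorem{tw}[pr]{\sc Theorem}
\newtheorem{wn}[pr]{\sc Corollary}
\newtheorem{uw}{\sc Remark}[section]
\def\proof{\noindent \textit{Proof.\,\,\,}}
\def\kon{\hfill$\square$\medskip}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
The translates $[0,1)^d+t$, $t\in T$, form a cube tiling if each point of $\er^d$ lies in exactly one of them. Keller conjectured in 1930 that two cubes of such a tiling always share a facet. This is now known to hold precisely for $d\le 7$. Lagarias and Shor asked for the largest $K_d$ such that every cube tiling of $\er^d$ has two cubes with a common face of dimension at least $K_d$, and they proved that $d-K_d\ge \frac13\sqrt d$. We show that $d-K_d\ge d^{1-o(1)}$, which determines the exponent. In the positive direction we show that $K_d\ge(\frac12-o(1))\log_2 d$. We also extend to all dimensions and codimensions the criterion of Kisielewicz and \L ysakowska, by which a large number of different $i$th coordinates in one place of a tiling forces a common facet. The threshold for this number is $(1+o(1))2^d/24$ for facets. For faces of codimension at most $k$, in high dimensions, it is $2^{d-k^{1+o(1)}}$. No computer is used.
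\end{abstract}

\section{Introduction}

We call $[0,1)^d+T=\{[0,1)^d+t:t\in T\}$ a {\it cube tiling} of $\er^d$ if each point of $\er^d$ belongs to exactly one of these cubes. Write $[d]=\{1,\ldots,d\}$. The closures of two cubes $[0,1)^d+t$ and $[0,1)^d+p$ have a {\it common face} exactly when $t-p\in\{0,\pm1\}^d$. The codimension of their largest common face is then the number of non-zero coordinates of $t-p$. If this number is one, the cubes are a {\it twin pair}. Haj\'os \cite{H} proved Minkowski's conjecture that lattice cube tilings contain twin pairs, and Keller \cite{Ke} expected the same of all cube tilings. Perron \cite{P} confirmed this for $d\le6$. Counterexamples were found by Lagarias and Shor \cite{LS1} for $d\ge10$ and by Mackey \cite{M} for $d\ge8$.

Dimension seven was settled in stages, according to the size of the set
$$
L(T,x,i)=\{t_i:\ t\in T,\ ([0,1)^d+t)\cap([0,1]^d+x)\ne\emptyset,\ t_i\le x_i\},
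$$
where $x\in\er^d$ and $i\in[d]$. Debroni et al.\ \cite{De} dealt with the case in which these sets have at most two elements. A twin pair was shown to exist if some $|L(T,x,i)|$ is at least six by Kisielewicz \cite{Kis}, if it equals five by Kisielewicz and \L ysakowska \cite{KL}, and if it equals four by Kisielewicz \cite{Kis2}. Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} then removed all conditions on $L(T,x,i)$. So the twin pair problem in dimension seven is closed. Two quantitative questions behind the theorem of \cite{KL} are not.

The first is due to Lagarias and Shor \cite{LS1,LS2}, and it is singled out in the introduction of \cite{KL}. Let $K_d$ be the largest integer such that every cube tiling of $\er^d$ contains two cubes with a common face of dimension at least $K_d$. Thus $K_d=d-1$ for $d\le7$. How does $K_d$ behave for large $d$? It was proved in \cite{LS2} that $d-K_d\ge\frac13\sqrt d$. We know of no later improvement of this order of growth, and of no earlier proof that $K_d\to\infty$. Our main result (Theorem \ref{main}) is the following.

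\medskip
{\it For every $d\ge2$, with $\lambda=\sqrt{2\log_2d}$,
$$
\frac12\log_2\frac{d}{\log_2d}\ \le\ K_d\ \le\ d-\frac{d}{3(\lambda+1)2^{\lambda}}.
$$
In particular, $d-K_d=d^{1-o(1)}$ and $K_d\to\infty$.}

\medskip
The second question is how large $|L(T,x,i)|$ must be to force a common face. Let $R(d,k)$ be the largest value of $|L(T,x,i)|$ over all $x$, all $i$ and all cube tilings of $\er^d$ in which no two cubes have a common face of codimension at most $k$. Put $R(d,k)=0$ if there is no such tiling. In this notation \cite{Kis,KL} give $R(7,1)\le4$, and \cite{BHMN} gives $R(7,1)=0$. For general $d$ it is known that $R(d,1)\le 2^{d}/24$ \cite[Theorem 5.2]{Kis}. In Theorem \ref{prog} we prove that

\medskip
{\it $R(d,1)$ and $R(d,2)$ are both $(1+o(1))2^d/24$ as $d\to\infty$. Moreover,
$$
2^{d-n(k)-1}\le R(d,k)\le 2^{d-k-1}\qquad\mbox{for all } d>n(k),
$$
where $n(k)=k^{1+o(1)}$ as $k\to\infty$.}

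\medskip
Two of our tools come from Lagarias and Shor \cite{LS1,LS2}: tilings built on a cyclic pattern, and the substitution of blocks taken from two overlapping tilings. The new feature of the construction is that it can be iterated. The language of words and the sign identity of Section 2 follow Kisielewicz and Przes\l awski \cite{KP}. We do not decide whether $d-K_d$ is linear in $d$; see Remark \ref{next}.

Section 2 translates both questions into questions on words. The building blocks are prepared in Section 3 and put together in Section 4. Section 5 contains the bounds that hold for all tilings, and it can be read right after Section 2. The results stated above are deduced in Section 6.

\section{Basic notions}

\subsection{Dichotomous words}

Let $S$ be a finite alphabet split into {\it complementary pairs} $\{s,s'\}$, where $s''=s$. We add new pairs to $S$ whenever needed. For words $u,v\in S^d$ put
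$$
D(u,v)=\{j\in[d]:u_j=v_j'\},\qquad F(u,v)=\{j\in[d]:u_j\notin\{v_j,v_j'\}\}.
$$
The words are {\it dichotomous} if $D(u,v)\ne\emptyset$. A {\it partition code} is a set of $2^d$ pairwise dichotomous words of length $d$.

We call $u$ and $v$ {\it parallel} if $F(u,v)=\emptyset$, and then $\rho(u,v)=|D(u,v)|$ is their {\it distance}. Being parallel is an equivalence relation, and its classes in a set $V\subset S^d$ are the {\it components} of $V$. Let $\delta(V)$ be the least distance between two distinct parallel words of $V$, with $\delta(V)=\infty$ if there are none. As in \cite{LS2}, a partition code is {\it $2$-extremal} if all its components have exactly two words.

We write $V^{i,s}=\{v\in V:v_i=s\}$, and we let $r_i(V)$ be the number of complementary pairs that occur in $V$ at position $i$. For sets of words, $VW$ is the set of concatenations $vw$ with $v\in V$, $w\in W$. A {\it copy} of $V$ is obtained by renaming its complementary pairs injectively.

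For $j\in[d]$ and $s\in S$ let $\xi_{j,s}\in\{-1,1\}$ be variables subject only to $\xi_{j,s'}=-\xi_{j,s}$. Put
$$
\chi_v=\prod_{j=1}^d\frac{1+\xi_{j,v_j}}{2},\qquad \chi_V=\sum_{v\in V}\chi_v .
$$
Thus $\chi_v$ is the indicator of the equicomplementary realization of $v$ used in \cite{KP,KL}. Its mean value is $2^{-d}$, and $\chi_u\chi_v=0$ exactly when $u,v$ are dichotomous. Hence {\it a list of words forms a partition code, with no repetitions, if and only if the sum of their functions $\chi_v$ is identically $1$}. Note also that $\chi_{VW}=\chi_V\otimes\chi_W$.

\begin{lemat}\label{sign}
Let $U\subset S^d$ be a partition code, let $v\in S^d$, and let $U(v)$ be the set of words of $U$ that are not dichotomous to $v$. If $w\in U(v)$ and $\emptyset\ne I\subseteq F(v,w)$, then
\begin{equation}\label{suma}
\sum_{u\in U(v),\ F(u,w)\cap I=\emptyset}(-1)^{|D(u,w)\cap I|}\,2^{-|F(v,u)|}=0 .
\end{equation}
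Consequently, every component of $U$ has at least two words, a component with exactly two words has odd distance, and $|U^{i,s}|=|U^{i,s'}|$ for all $i$ and $s$.
\end{lemat}

\proof Put $\xi_{j,v_j}=1$ for all $j$ in the identity $\chi_U=1$. The function $\chi_u$ becomes $0$ if $u\notin U(v)$. Otherwise it becomes $\prod_{j\in F(v,u)}(1+\xi_{j,u_j})/2$. The left side of (\ref{suma}) is the coefficient of the non-constant monomial $\prod_{j\in I}\xi_{j,w_j}$, so it vanishes. For the last sentence, take $v$ written in new letters, so that $U(v)=U$, and use $I=[d]$ and $I=\{i\}$.
\kon

\subsection{Codes and tilings}

The following dictionary is standard (compare \cite{LS2,KL}). It uses Keller's theorem \cite{Ke}: for distinct $t,p$ in a cube tiling, some $t_j-p_j$ is a non-zero integer.

\begin{lemat}\label{slownik}
(a) For every cube tiling $[0,1)^d+T$ and $x\in\er^d$ there is a partition code $U\subset S^d$ such that $r_i(U)=|L(T,x,i)|$ for all $i$, and two cubes of the tiling have a common face of codimension $\delta(U)$.

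(b) For every partition code $U\subset S^d$ there is a $2\zet^d$-periodic cube tiling such that $|L(T,x,i)|=r_i(U)$ for all $x$ and $i$, and no two of its cubes have a common face of codimension less than $\delta(U)$.

In particular, $d-K_d$ is the maximum of $\delta(U)$ over all partition codes $U$ of length $d$.
\end{lemat}

\proof (a) The cube $[0,1)^d+t$ meets $[0,1]^d+x$ exactly when $t-x\in(-1,1]^d$, and then it contains exactly one vertex of $[0,1]^d+x$. So there are $2^d$ such vectors $t-x$. Regard them as words, two numbers from $(-1,1]$ being complementary if they differ by $1$. By Keller's theorem they form a partition code $U$. Parallel words at distance $k$ give cubes with a common face of codimension $k$. By Lemma \ref{sign}, each pair occurring at position $i$ occurs with both of its letters, and exactly one of these is non-positive. Hence $r_i(U)=|L(T,x,i)|$.

(b) Give the pairs $\{s,s'\}$ distinct numbers $\theta\in[0,1)$, and put $\varphi(s)=\theta$, $\varphi(s')=\theta+1$. Let $T=\{(\varphi(u_1),\ldots,\varphi(u_d)):u\in U\}+2\zet^d$. Given $y\in\er^d$, put $\xi_{j,s}=1$ exactly when $y_j\in[0,1)+\varphi(s)+2\zet$. The number of cubes containing $y$ is the value of $\chi_U$ at this assignment, which is $1$. If $t,p\in T$ and $t-p\in\{0,\pm1\}^d$, then $t$ and $p$ come from parallel words that differ exactly where $t_j\ne p_j$. Finally, each word gives exactly one $t\in x+(-1,1]^d$, and $|L(T,x,i)|=r_i(U)$ follows as in (a).
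\kon

\begin{lemat}\label{stack}
Let $U$ be a partition code of length $n\ge1$, and let $d>n$. There is a partition code $W$ of length $d$ with $\delta(W)=\delta(U)$ and $r_d(W)=2^{d-n-1}$.
\end{lemat}

\proof Let $\tilde U$ be a copy of $U$ in new letters. Let $P$ be a partition code of length $d-n-1$, which for $d=n+1$ consists of the empty word. Choose a new pair $\{s_w,s_w'\}$ for each $w\in P$, and put $W=\bigcup_{w\in P}(wUs_w\cup w\tilde Us_w')$. Then $\chi_W=1$. Two parallel words of $W$ lie in the same set $wUs_w$ or in the same set $w\tilde Us_w'$.
\kon

\subsection{Our approach}

To make $\delta(U)$ large we start from a $2$-extremal code and build from it two partition codes with a common part $H$. Parallel words in these codes are of two kinds. Those of the first kind can be made as distant as we wish, at the cost of one long block of letters. Those of the second kind inherit the distance of the initial code. We substitute these sets for the letters of a cyclic code of length $m$, and the inherited distances add up to $m$ times the initial one. The substitution follows a left-to-right rule which keeps the result $2$-extremal, so the whole step can be repeated.

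To bound $\delta(U)$ from above we show that, when $\delta(U)$ is close to $d$, at each position many pairs of parallel words agree. We then count these agreements.

\section{Auxiliary codes}

\subsection{Cyclic partition codes}

In this subsection the letters are the elements $(e,y)$ of $\zet_2^2$, with $(e,y)'=(e,y+1)$. Let $n\ge2$. For $\eps,c\in\zet_2^n$, with indices taken modulo $n$, define the words $u(\eps)$, $v_c(\eps)$ and the element $Q_c(\eps)\in\zet_2$ by
$$
u(\eps)_j=(\eps_j,\eps_{j-1}),\qquad v_c(\eps)_j=(\eps_j,\eps_{j+1}+c_j),\qquad
Q_c(\eps)=\sum_{j=1}^n\eps_j(\eps_{j-1}+c_j+1).
$$
Two such words are parallel exactly when they have the same $\eps$. Let $\one=(1,\ldots,1)$. The next lemma is a form of the circulant construction of \cite{LS2}.

\begin{lemat}\label{cyk}
If $c$ has an odd number of ones and $\kappa\in\zet_2$, then
$$
P(c,\kappa)=\{u(\eps):Q_c(\eps)=\kappa\}\cup\{v_c(\eps):Q_c(\eps)=\kappa\}
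$$
is a partition code.
\end{lemat}

\proof We have $Q_c(\eps+\one)=Q_c(\eps)+\sum_jc_j=Q_c(\eps)+1$. So the equation $Q_c(\eps)=\kappa$ has $2^{n-1}$ solutions, and no two of them differ by $\one$.

Let $\eps\ne\eta$ be solutions. The vector $\eps+\eta$ is not constant, so there is $j$ with $\eps_j=\eta_j$ and $\eps_{j-1}\ne\eta_{j-1}$. Hence $u(\eps)$ and $u(\eta)$ are dichotomous. Using $j+1$ in place of $j-1$, we see that $v_c(\eps)$ and $v_c(\eta)$ are dichotomous.

For any two solutions $\eps,\eta$, possibly equal, we have modulo $2$
$$
|D(u(\eps),v_c(\eta))|=\sum_j(1+\eps_j+\eta_j)(\eps_{j-1}+\eta_{j+1}+c_j)=Q_c(\eps)+Q_c(\eta)+\sum_jc_j=1,
$$
because $\sum_j\eps_j\eta_{j+1}=\sum_j\eps_{j-1}\eta_j$. So $u(\eps)$ and $v_c(\eta)$ are dichotomous too.
\kon

\begin{lemat}\label{abc}
For every even $\ell\ge2$ there are sets $A_i,B_j,C_{ij}$ $(i,j\in\zet_2)$ of words of length $\ell$ with the following properties.

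(a) $\chi_{A_i}+\chi_{B_j}+\chi_{C_{ij}}=1$ for all $i,j$.

(b) The sets $A_0,A_1,B_0,B_1$ are pairwise disjoint, and no two distinct words of their union are parallel.

(c) The four sets $C_{ij}$ are pairwise disjoint. Each component of their union consists of two words at distance $\ell$, which lie in different sets $C_{ij}$.
\end{lemat}

\proof Let $c=(1,0,\ldots,0)\in\zet_2^\ell$ and $\bar c=c+\one$. Both have an odd number of ones. Put
$$
A_i=\{u(\eps):Q_c(\eps)=i,\ Q_{\bar c}(\eps)=i\},\qquad B_j=\{u(\eps):Q_c(\eps)=j,\ Q_{\bar c}(\eps)=j+1\},
$$
$$
C_{ii}=\{v_c(\eps):Q_c(\eps)=i\},\qquad C_{i,i+1}=\{v_{\bar c}(\eps):Q_{\bar c}(\eps)=i\}.
$$
Then $A_i\cup B_i\cup C_{ii}=P(c,i)$ and $A_i\cup B_{i+1}\cup C_{i,i+1}=P(\bar c,i)$. This gives (a). Property (b) is clear. The components in (c) are the pairs $\{v_c(\eps),v_{\bar c}(\eps)\}$, and these two words are complementary at every position.
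\kon

\subsection{Two partition codes with a common part}

\begin{lemat}\label{gadget}
Let $Z$ be a $2$-extremal partition code of length $n$ with $\delta(Z)\ge\delta$, and let $\ell\ge2$ be even. There are pairwise disjoint sets $H,H^0,H^1,M^0,M^1$ of words of length $\ell+2n$ such that:

(a) $H\cup H^t\cup M^t$ is a partition code for $t=0,1$;

(b) each component of the union of the five sets is either

\quad a {\rm triple} $\{h,h^0,h^1\}$, where $h\in H$, $h^t\in H^t$, $\rho(h,h^t)\ge\delta$ for $t=0,1$, and $\rho(h^0,h^1)\ge2\delta$, or

\quad a {\rm pair} of words at distance at least $\ell+\delta$, both in $M^0$ or both in $M^1$.
\end{lemat}

\proof Split $Z=Z_0\cup Z_1$ so that each part has one word from every component. Let $\tilde Z=\tilde Z_0\cup\tilde Z_1$ be a copy in new letters. For $z$ in $Z$ or $\tilde Z$, let $\bar z$ be the other word of its component. Take the sets from Lemma \ref{abc} and put, with $i,j$ running over $\zet_2$,
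\begin{align*}
H&=\bigcup_iA_iZ_i\tilde Z_i\ \cup\ \bigcup_jB_j\tilde Z_jZ_j,\\
H^0&=\bigcup_iA_iZ_i\tilde Z_{i+1}\ \cup\ \bigcup_jB_j\tilde Z_{j+1}Z_j,& M^0&=\bigcup_{i,j}C_{ij}Z_iZ_j,\\
H^1&=\bigcup_iA_iZ_{i+1}\tilde Z_i\ \cup\ \bigcup_jB_j\tilde Z_jZ_{j+1},& M^1&=\bigcup_{i,j}C_{ij}\tilde Z_j\tilde Z_i.
\end{align*}
Since $\chi_{Z_0}+\chi_{Z_1}=\chi_{\tilde Z_0}+\chi_{\tilde Z_1}=1$, Lemma \ref{abc}(a) gives
\begin{align*}
\chi_H+\chi_{H^0}+\chi_{M^0}&=\sum_{i,j}(\chi_{A_i}+\chi_{B_j}+\chi_{C_{ij}})\otimes\chi_{Z_i}\otimes\chi_{Z_j}=1,\\
\chi_H+\chi_{H^1}+\chi_{M^1}&=\sum_{i,j}(\chi_{A_i}+\chi_{B_j}+\chi_{C_{ij}})\otimes\chi_{\tilde Z_j}\otimes\chi_{\tilde Z_i}=1.
\end{align*}
This proves (a).

The last two factors of each word come from $Z\tilde Z$, $\tilde ZZ$, $ZZ$ or $\tilde Z\tilde Z$. Parallel words are of the same one of these four types. Let $h=ayz\in A_iZ_i\tilde Z_i$. By Lemma \ref{abc}(b), any word parallel to $h$ begins with $a$. So the component of $h$ consists of $h$, $h^0=ay\bar z$ and $h^1=a\bar yz$. Likewise, the component of $h=byz\in B_j\tilde Z_jZ_j$ consists of $h$, $h^0=b\bar yz$ and $h^1=by\bar z$. These triples have the required distances, and they exhaust $H\cup H^0\cup H^1$.

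Now let $xyz\in C_{ij}Z_iZ_j$. A parallel word begins with $x$ or with the word $\bar x$ at distance $\ell$ given by Lemma \ref{abc}(c). Its beginning determines the set $C_{i'j'}$, and hence its last two factors. So there is exactly one other word in the component, and it begins with $\bar x$. For this word $(i',j')\ne(i,j)$, so at least one of $y,z$ is replaced by its partner. The distance is therefore at least $\ell+\delta$. The same argument applies to $M^1$.
\kon

\begin{uw}\label{dwanascie}
{\rm For $Z=\{s,s'\}$ and $\ell=2$ we have $Q_c(\eps)=\eps_2$ and $Q_{\bar c}(\eps)=\eps_1$, so $|H|=|H^t|=4$ and $|M^t|=8$. Then $H^0\cup M^0$ and $H^1\cup M^1$ are the twelve-word codes which appear in \cite{LS1} and are characterized in \cite{KL}.}
\end{uw}

\section{Partition codes with large distance}

\begin{tw}\label{krok}
Let $\delta\ge1$ be an integer, and suppose that there is a $2$-extremal partition code $Z$ of length $n$ with $\delta(Z)\ge\delta$. Then for every odd $m\ge3$ there is a $2$-extremal partition code $W$ of length $m(2n+(m-1)\delta)$ with $\delta(W)\ge m\delta$.
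\end{tw}

\proof Apply Lemma \ref{gadget} with $\ell=(m-1)\delta$. In each pair contained in $M^0$ or $M^1$, give one word the {\it colour} $0$ and the other the colour $1$. Make two copies of the five sets in disjoint alphabets, and number the copies $0$ and $1$.

Let $P=P(\one,0)$ be the cyclic code of length $m$, and write $v(\eps)=v_\one(\eps)$. Call the letter $(e,y)$ {\it fixed} if $y=e$ and {\it free} otherwise. The $j$th letter of $u(\eps)$ is free exactly when $\eps_{j-1}\ne\eps_j$. The $j$th letter of $v(\eps)$ is free exactly when $\eps_j=\eps_{j+1}$. Hence
\begin{equation}\label{free}
u(\eps)\mbox{ and }v(\eps)\mbox{ together have exactly $m$ free letters.}
\end{equation}

For $w\in\{u(\eps),v(\eps)\}\subset P$, let $W(w)$ be the set of all words $x=x^1\cdots x^m$ whose blocks can be chosen from left to right as follows. We keep a {\it state} $t$, which is initially $0$ if $w=u(\eps)$ and $1$ if $w=v(\eps)$. The block $x^j$ is taken from copy number $\eps_j$.
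\begin{itemize}
\item If $w_j$ is fixed, choose $x^j\in H$.
\item If $w_j$ is free, choose $x^j\in H^t\cup M^t$. If $x^j\in M^t$, replace $t$ by the colour of $x^j$.
\end{itemize}
Put $W=\bigcup_{w\in P}W(w)$.

We first check that $W$ is a partition code. Let $\psi_{(e,e)}$ be the function $\chi_H$ of copy $e$, and let $\psi_{(e,e+1)}=1-\psi_{(e,e)}$. By Lemma \ref{gadget}(a), $\chi_{H^t\cup M^t}=1-\chi_H$ for both values of $t$. Summing over $x^m$, then over $x^{m-1}$, and so on, we get
$$
\chi_{W(w)}=\psi_{w_1}\otimes\cdots\otimes\psi_{w_m}.
$$
The functions $\psi_s$ take the values $0$ and $1$, and $\psi_{s'}=1-\psi_s$. So each value of $\sum_w\chi_{W(w)}$ is a value of $\chi_P$, and it equals $1$.

Now let $x\in W(w)$ and $y\in W(\tilde w)$ be distinct and parallel. For each $j$ the blocks $x^j,y^j$ lie in the same copy and in the same component of it. In particular, $w$ and $\tilde w$ have the same $\eps$. Observe that a block lying in a triple is determined by this triple, the letter $w_j$ and the current state.

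{\it Case 1: all blocks of $x$ lie in triples.} Then the states never change. By the observation, $w\ne\tilde w$ and $y$ is determined by $x$. Say $w=u(\eps)$ and $\tilde w=v(\eps)$. Then $x^j$ lies in $H$ or in $H^0$ according as $w_j$ is fixed or free. Similarly, $y^j$ lies in $H$ or in $H^1$ according as $\tilde w_j$ is fixed or free. By Lemma \ref{gadget}(b), $\rho(x^j,y^j)$ is at least $\delta$ times the number of free letters among $w_j,\tilde w_j$. By (\ref{free}), $\rho(x,y)\ge m\delta$.

{\it Case 2: the blocks of $x$ lying in pairs are those at $j_1<\cdots<j_q$, where $q\ge1$.} For each $p$, the blocks $x^{j_p}$ and $y^{j_p}$ lie in the same set $M^{t_p}$. The number $t_1$ is the initial state of both words, so $w=\tilde w$. For $p<q$, the number $t_{p+1}$ is the colour of both $x^{j_p}$ and $y^{j_p}$, so these two blocks are equal. By the observation, $x^j=y^j$ for all $j<j_q$, and the block $y^{j_q}$ determines the remaining blocks of $y$. As $x\ne y$, this block is the partner of $x^{j_q}$. So again $y$ is determined by $x$, and $\rho(x,y)\ge\ell+\delta=m\delta$.

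Thus $\delta(W)\ge m\delta$, and every component of $W$ has at most two words. By Lemma \ref{sign}, it has exactly two.
\kon

Starting from $Z=\{s,s'\}$, one step gives length $m(m+1)$ and distance $m$. This is the order of growth obtained in \cite{LS2}. Further steps multiply the distance by $m$, while the ratio of length to distance only doubles and increases by $m-1$.

\begin{wn}\label{iter}
Let $d\ge2$ and $\lambda=\sqrt{2\log_2d}$. There is a partition code $U$ of length $d$ with
$$
\delta(U)\ge\frac{d}{3(\lambda+1)2^\lambda}.
$$
\end{wn}

\proof For $k\ge0$ put
$$
\delta_k=\prod_{j=1}^k(2^j+1),\qquad n_k=(k+1)2^k\delta_k .
$$
There is a $2$-extremal partition code $Z_k$ of length $n_k$ with $\delta(Z_k)\ge\delta_k$. Indeed, take $Z_0=\{s,s'\}$ and apply Theorem \ref{krok} to $Z_k$ with $m=2^{k+1}+1$. The new length is
$$
m\delta_k\big((k+1)2^{k+1}+2^{k+1}\big)=n_{k+1}.
$$

Choose $k$ with $n_k\le d<n_{k+1}$. We have $k+1\le\lambda$. This is clear for $k=0$, and for $k\ge1$ it follows from $d\ge n_k\ge2^{k(k+3)/2}\ge2^{(k+1)^2/2}$. Hence
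$$
\gamma:=(k+2)2^{k+1}\le(\lambda+1)2^\lambda .
$$
Put $y=d/(\gamma\delta_k)$. Since $d<n_{k+1}$, we have $y<2^{k+1}+1$.

If $y<3$, then $\delta(Z_k)\ge\delta_k>d/(3\gamma)$. If $y\ge3$, let $m$ be the largest odd integer not exceeding $y$, so that $m>y/3$. Theorem \ref{krok} applied to $Z_k$ gives a code of length
$$
m\delta_k\big((k+1)2^{k+1}+m-1\big)\le m\delta_k\gamma\le d
$$
and distance at least $m\delta_k>d/(3\gamma)$. In both cases Lemma \ref{stack} raises the length to $d$, if necessary.
\kon

\section{Codes with large distance: necessary conditions}

We first bound the number of letters that such a code can use at one position.

\begin{lemat}\label{null}
Let $V\subset S^n$ be non-empty, and let $\delta(V)\ge k\ge1$. If $\sum_{v\in V}a_v\chi_v=0$ for some non-zero real numbers $a_v$, then $|V|\ge2^{k+1}$.
\end{lemat}

\proof We use induction on $n$. For $n=0$ there is no such relation. For a letter $s$ put $V_s=\{v\in S^{n-1}:vs\in V\}$ and $g_s=\sum_{v\in V_s}a_{vs}\chi_v$.

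Suppose that only one pair $\{s,s'\}$ occurs at the last position. Putting $\xi_{n,s}=\pm1$ gives $g_s=g_{s'}=0$. The induction hypothesis applies to a non-empty one of $V_s,V_{s'}$.

Suppose now that at least two pairs occur. For each of them, the coefficient of $\xi_{n,s}$ gives $g_s-g_{s'}=0$. It suffices to show that $|V_s|+|V_{s'}|\ge2^k$. For $k=1$ this holds because no $\chi_v$ is zero. For $k\ge2$ the sets $V_s,V_{s'}$ are disjoint and $\delta(V_s\cup V_{s'})\ge k-1$, so it follows from the induction hypothesis.
\kon

\begin{wn}\label{litery}
If $U\subset S^d$ is a partition code and $\delta(U)>k\ge1$, then $r_i(U)\le2^{d-k-1}$ for every $i\in[d]$.
\end{wn}

\proof Let the pair $\{s,s'\}$ occur at position $i$. Deleting the $i$th letter maps $U^{i,s}\cup U^{i,s'}$ injectively onto a set $V$ with $\delta(V)\ge k$. The coefficient of $\xi_{i,s}$ in $\chi_U=1$ gives a relation $\sum_{v\in V}\pm\chi_v=0$. By Lemma \ref{null}, each such pair is used by at least $2^{k+1}$ of the $2^d$ words.
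\kon

Next we bound the distance itself. Step 1 below is close in spirit to the rigidity results of \cite{KP}.

\begin{tw}\label{dol}
Let $U\subset S^d$ be a partition code, where $d\ge2$, and let $K=d-\delta(U)$. Then $d\le K4^K$.
\end{tw}

\proof We may assume that $3K<d$, for otherwise the claim is clear. Among three parallel words, two agree in at least $d/3$ positions. So, by Lemma \ref{sign}, $U$ is $2$-extremal. For $w\in U$ let $\bar w$ be the other word of its component, and put $D(w)=D(w,\bar w)$. The number $|D(w)|$ is odd, and $|D(w)|\ge d-K\ge2$.

Fix $i\in[d]$. We show that at least $2^{d-2K}$ components $\{w,\bar w\}$ satisfy $i\notin D(w)$.

Call two words $x,y\in U$ a {\it link} if $D(x,y)=\{i\}$. Let $x^*$ be the word $x$ with its $i$th letter complemented. Then $U(x^*)$ is precisely the set of words linked to $x$, and $F(x^*,y)=F(x,y)$. A word $y\in U(x^*)$ coincides with $x^*$ outside $F(x,y)$. Links exist, because $\chi_U=1$ implies $U(x^*)\ne\emptyset$. Let $f$ be the largest value of $|F(x,y)|$ over all links, and call a link {\it maximal} if it attains this value. We have $f\ge1$, since $\delta(U)\ge2$. Let $Y$ be the set of words that belong to maximal links.

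\smallskip
{\it Step 1. If $x,y$ is a maximal link, then $\bar y\in U(x^*)$ and $D(x)\cup D(y)\subseteq F(x,y)$. In particular, $i\notin D(y)$ for all $y\in Y$.}

Apply (\ref{suma}) with $v=x^*$, $w=y$ and $I=F(x,y)$. The term of $y$ is positive, so there is another word $u\in U(x^*)$ with $F(u,y)\cap I=\emptyset$. Then $F(x,u)\supseteq I$, and equality holds by maximality. Thus $u$ and $y$ coincide outside $I$ and are parallel. Hence $u=\bar y$ and $D(y)\subseteq I$. By symmetry, $D(x)\subseteq I$.

\smallskip
{\it Step 2. If $x,y$ is a maximal link and $j\in D(x)\cap D(y)$, then there is $z\in Y$ with $F(y,z)=\{j\}$.}

Put $I=F(x,y)\setminus\{j\}$. This set is non-empty by Step 1. Apply (\ref{suma}) with $v=x^*$ and $w=y$. Since $|D(y)\cap I|=|D(y)|-1$ is even, the terms of $y$ and $\bar y$ are both positive. So there is $z\in U(x^*)\setminus\{y,\bar y\}$ with $F(y,z)\cap I=\emptyset$. We have $F(x,z)\supseteq I$, and there are two possibilities.

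If $|F(x,z)|=f$, then $x,z$ is a maximal link, so $z\in Y$. By Step 1, $j\in D(x)\subseteq F(x,z)$. Hence $F(x,z)=I\cup\{j\}$.

Otherwise $F(x,z)=I$. Apply (\ref{suma}) with $v=z^*$, $w=x$ and the same $I$. We obtain $u\in U(z^*)$ with $u\ne x$ and $F(u,x)\cap I=\emptyset$, so that $F(z,u)\supseteq I$. If $F(z,u)=I$, then $u$ and $x$ coincide outside $I$. This gives $u=\bar x$ and $D(x)\subseteq I$, contrary to $j\in D(x)$. Therefore $z,u$ is a maximal link, and again $z\in Y$.

In both cases $y$ and $z$ coincide outside $I\cup\{j\}$, so $F(y,z)\subseteq\{j\}$. Equality holds because $z\notin\{y,\bar y\}$.

\smallskip
{\it Step 3.} Replace each letter of each word of $Y$ by its complementary pair. We obtain a non-empty set $\mathcal Y$ of sequences, one for every component that meets $Y$. Call two sequences {\it $j$-neighbours} if they differ only at position $j$. Since $|D(x)\cap D(y)|\ge d-2K$, Step 2 shows that each member of $\mathcal Y$ has a $j$-neighbour in $\mathcal Y$ for at least $d-2K$ values of $j$.

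A non-empty set of sequences with this property for $t$ values of $j$ has at least $2^t$ members. Indeed, for $t\ge1$ it splits into at least two parts according to the entry at some position, and each part has the property for $t-1$. So $|\mathcal Y|\ge2^{d-2K}$, and by Step 1 all these components satisfy $i\notin D(w)$.

\smallskip
There are $2^{d-1}$ components, and for each of them at most $K$ positions lie outside $D(w)$. Summing over $i$ gives $d\,2^{d-2K}\le K2^{d-1}$, which implies the theorem.
\kon

\section{Common faces in cube tilings of $\er^d$}

\begin{tw}\label{main}
Let $d\ge2$ and $\lambda=\sqrt{2\log_2d}$.

(a) There is a $2\zet^d$-periodic cube tiling of $\er^d$ in which every common face of two cubes has codimension at least $d/\big(3(\lambda+1)2^\lambda\big)$.

(b) Every cube tiling of $\er^d$ contains two cubes with a common face of dimension at least $\frac12\log_2(d/\log_2d)$.
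\end{tw}

\proof Part (a) follows from Corollary \ref{iter} and Lemma \ref{slownik}(b). By Lemma \ref{slownik}(a) and Theorem \ref{dol}, every tiling has two cubes with a common face of some dimension $K$ satisfying $K4^K\ge d$. Then either $K>\log_2d$ or $4^K\ge d/\log_2d$. This gives (b).
\kon

\begin{wn}
We have $\ \lim_{d\to\infty}\log(d-K_d)/\log d=1\ $ and $\ \lim_{d\to\infty}K_d=\infty$.
\end{wn}

We now turn to the threshold $R(d,k)$. Let $n(k)$ be the least $n$ with $n-K_n>k$. Clearly $n(k)>k$, and Theorem \ref{main}(a) shows that $n(k)=k^{1+o(1)}$ as $k\to\infty$.

\begin{tw}\label{prog}
(a) Let $k\ge1$. If $|L(T,x,i)|>2^{d-k-1}$ for some $x\in\er^d$ and $i\in[d]$, then the cube tiling $[0,1)^d+T$ contains two cubes with a common face of codimension at most $k$.

(b) If $d>n(k)$, then $R(d,k)\ge2^{d-n(k)-1}$.

(c) If $d\ge13$ and $q=\lfloor(d-13)/4\rfloor$, then
$$
(1-4^{-q})\frac{2^d}{24}\le R(d,2)\le R(d,1)\le\frac{2^d}{24}.
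$$
\end{tw}

\proof By Lemma \ref{slownik}, part (a) follows from Corollary \ref{litery}, and part (b) follows from Lemma \ref{stack}.

The last inequality in (c) is Kisielewicz's theorem \cite[Theorem 5.2]{Kis}: if some $|L(T,x,i)|$ exceeds $2^{d-3}/3$, then the tiling has a twin pair. The middle inequality is trivial. It remains to prove the first one.

Take the sets of words of length four from Remark \ref{dwanascie}, and put $G^t=H^t\cup M^t$. Then $|H|=4$ and $\chi_{G^0}=\chi_{G^1}=1-\chi_H$. By Lemma \ref{gadget}(b), $\delta(G^t)\ge3$, and parallel words from $G^0$ and $G^1$ are at distance at least two. Let $n=d-1-4q$, so that $n\ge12$. By Theorem \ref{krok} with $Z=\{s,s'\}$ and $m=3$, and by Lemma \ref{stack}, there are partition codes $U_0,U_1$ of length $n$, in disjoint alphabets, with $\delta(U_t)\ge3$. For $0\le p<q$ fix a partition code $P_p$ of length $d-5-4p$. Consider the following couples $(V^0,V^1)$ of sets of words of length $d-1$:
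\begin{itemize}
\item $(hG^0w,\,hG^1w)$, where $0\le p<q$, $h$ is a concatenation of $p$ words of $H$, and $w\in P_p$;
\item $(hU_0,\,hU_1)$, where $h$ is a concatenation of $q$ words of $H$.
\end{itemize}
Each couple satisfies $\chi_{V^0}=\chi_{V^1}$. The sum of these functions over all couples is
$$
\sum_{p<q}\chi_H^{\otimes p}\otimes(1-\chi_H)\otimes1+\chi_H^{\otimes q}\otimes1=1 .
$$
Give each couple its own new pair $\{s,s'\}$, and let $U$ be the union of all the sets $V^0s\cup V^1s'$. Then $\chi_U=1$. Parallel words of $U$ come from the same couple, so $\delta(U)\ge3$. Finally,
$$
r_d(U)\ge\sum_{p<q}4^p\,2^{d-5-4p}=(1-4^{-q})\frac{2^d}{24}.
$$
Lemma \ref{slownik}(b) completes the proof.
\kon

\begin{uw}\label{next}
{\rm The main question left open is whether $d-K_d\ge cd$ for some constant $c>0$. Our construction does not give this, because each use of Theorem \ref{krok} at least doubles the ratio of the length to the guaranteed distance. The order of $K_d$ itself also remains unknown, since Theorem \ref{main} only places it between a logarithmic and a linear function of $d$. Finally, Keller's original conjecture asked for a whole column of cubes. This holds for $d\le6$ \cite{LP}, it appears to be open for $d=7$ \cite{BL}, and the present methods do not decide it.}
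\end{uw}

\end{document}
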